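\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}

\title{A short proof of the structure theorem for signed graphs\\ with fixed smallest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-40pt}

\begin{abstract}
In this paper, we give a short proof of the structure theorem of Cao, Koolen, Liu and Yang for signed graphs with fixed smallest eigenvalue and large minimum valency. When the vertices are represented by vectors, the centroids of two large positive cliques are either nearly parallel or nearly orthogonal. The theorem then follows from Bessel's inequality, with the bound on intersections halved. The same inequality yields their theorem on smallest eigenvalue greater than $-1-\sqrt2$, without the classification of root lattices. We also give a short proof of their characterization by forbidden subgraphs.
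\end{abstract}

\noindent\textbf{MSC2020}: 05C50, 05C22, 05C62, 05C75

\section{Introduction}\label{sec intro}

Throughout, graphs are finite and simple, and have at least one vertex.

A \emph{signed graph} $(G,\sigma)$ consists of a graph $G$, with vertex set $V$, and a map $\sigma:E(G)\to\{+,-\}$. Neighbors, valencies and connectedness refer to $G$. The \emph{adjacency matrix} $A$ has $A_{xy}=1$ on positive edges, $A_{xy}=-1$ on negative edges and $A_{xy}=0$ elsewhere, and $\lmin(G,\sigma)$ denotes its smallest eigenvalue. The \emph{positive graph} of $(G,\sigma)$ is the graph on $V$ formed by the positive edges.

\emph{Switching} with respect to $U\subseteq V$ reverses the signs of the edges between $U$ and $V\setminus U$. It replaces $A$ by $\Delta A\Delta$, where $\Delta$ is diagonal with diagonal entries $\pm1$, and so preserves the eigenvalues. Signed graphs related by switching are \emph{switching equivalent}. We call $(G,\sigma)$ \emph{$\mathcal H$-switching-free} if none of its induced subgraphs can be switched to a copy of a member of the family $\mathcal H$.

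The statements below use some more notation. By $(H,+)$ and $(H,-)$ we mean the graph $H$ with all edges positive and with all edges negative, respectively. Split the vertices of $(K_{2t},+)$ into two sets $Y,Z$ of size $t$, and join a new vertex $x$ to all of $Y$ by positive edges. The result is $\widetilde K_{2t}^{(0)}$. If $x$ is also joined to all of $Z$ by negative edges, the result is $\widetilde K_{2t}^{(-)}$. A graph is a \emph{$p$-plex} if every vertex is adjacent to all but at most $p-1$ of the other vertices.

Cao, Koolen, Liu and Yang \cite{CKLY} proved three theorems on signed graphs with fixed smallest eigenvalue, and we give short proofs of all three. The first describes these signed graphs by forbidden subgraphs.

\begin{theorem}[{\cite[Theorem 1.1]{CKLY}}]\label{thm forbidden}
For a positive integer $t$, let $\mathcal H_t=\{\widetilde K_{2t}^{(0)},\widetilde K_{2t}^{(-)},(K_{t+1},-),(K_{1,t},+)\}$.
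\begin{enumerate}[label=\rm{(\roman*)}]
\item For every real $\lambda\le-1$ there is a positive integer $t$ such that all signed graphs with smallest eigenvalue at least $\lambda$ are $\mathcal H_t$-switching-free.
\item For every positive integer $t$ there is a real $\lambda\le0$ such that all $\mathcal H_t$-switching-free signed graphs have smallest eigenvalue at least $\lambda$.
\end{enumerate}
\end{theorem}

The second is the structure theorem, which is our main subject.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{CKLY}}]\label{thm structure}
For every real $\lambda\le-1$ there is a positive integer $d_\lambda$ with the following property. Every signed graph $(G,\sigma)$ with $\lmin(G,\sigma)\ge\lambda$ and minimum valency at least $d_\lambda$ has induced subgraphs $N_1,\ldots,N_r$, with $r\ge1$, such that:
\begin{enumerate}[label=\rm{(\roman*)}]
\item every vertex belongs to at least one and at most $\lfloor-\lambda\rfloor$ of the $N_i$;
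\item every $N_i$ can be switched so that its positive graph is a $\lfloor\lambda^2+2\lambda+2\rfloor$-plex;
\item $|V(N_i)\cap V(N_j)|\le2\lfloor-\lambda\rfloor-2$ whenever $i\ne j$;
\item every vertex is incident with at most $d_\lambda-1$ edges that belong to no $N_i$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CKLY} the bound in {\rm(iii)} is $4\lfloor-\lambda\rfloor-4$, and the other assertions are the same. The unsigned versions of Theorems \ref{thm forbidden} and \ref{thm structure} are due to Hoffman \cite{Hoffman73} and to Kim, Koolen and Yang \cite{KKY}, respectively.
\end{remark}

For the third theorem, call $(G,\sigma)$ \emph{$1$-integrable} if $A+\lceil-\lmin(G,\sigma)\rceil\bI=N^TN$ for some integer matrix $N$.

\begin{theorem}[{\cite[Theorem 1.6]{CKLY}}]\label{thm sqrt2}
For every $\lambda\in(-1-\sqrt2,-1]$ there is a positive integer $d'_\lambda$ such that every connected signed graph $(G,\sigma)$ with $\lmin(G,\sigma)\ge\lambda$ and minimum valency at least $d'_\lambda$ satisfies $\lmin(G,\sigma)\ge-2$ and is $1$-integrable.
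\end{theorem}

\begin{remark}
Hoffman \cite{Hoffman77} proved this for unsigned graphs, and Gavrilyuk, Munemasa, Sano and Taniguchi \cite{GMST} treated signed graphs with $\lambda>-2$.
\end{remark}

\subsection{The method and earlier work}

The proof of Theorem \ref{thm structure} in \cite{CKLY} follows the approach of \cite{KKY}. Forbidden subgraphs are used to sort the large cliques into classes, and the classes become the fat vertices of an associated Hoffman signed graph. An inductive embedding result \cite[Proposition 4.12]{CKLY} and Hoffman's limit theorem \cite[Theorem 4.2]{GMST} then carry the eigenvalue bound over to its small subgraphs. For Theorem \ref{thm sqrt2}, the authors also determine the special matrices of the minimal forbidden fat Hoffman signed graphs for $-2$, and apply \cite[Theorem 3.13]{BCKW}, which rests on the classification of root lattices. Their later paper \cite{CKLY2} uses the same tools.

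We work instead with vectors whose Gram matrix is $A-\lambda\bI$. The vectors of a large positive clique form a regular simplex, so in any given direction most of them are close to their centroid. Hence centroids inherit, up to a small error, the integrality of $A$. As they have length close to $1$, two of them are nearly parallel or nearly orthogonal (Lemma \ref{lem centroid}). Bessel's inequality for the centroids (Proposition \ref{prop Bessel}) then gives Theorems \ref{thm structure} and \ref{thm sqrt2}. None of the tools above is needed, and the only result we quote beyond basic linear algebra is Ramsey's theorem. As in \cite{CKLY}, the valency bounds are therefore of Ramsey size.

Several ingredients come from earlier work. Finding cliques by Ramsey's theorem and comparing $A$ with a Gram matrix of $\{0,\pm1\}$-vectors are ideas of Hoffman \cite{Hoffman73,Hoffman77,HoffmanSigned}. Our centroids play the part of the fat vertices of Woo and Neumaier \cite{WN}. Jang et al.\ \cite[Lemma 2.13]{JKMT} build a fat vertex from the vectors of a clique when every other vertex is adjacent to all or none of the clique; Lemma \ref{lem centroid} needs no such hypothesis. Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS} use a large positive clique to control the remaining vectors of a system of equiangular lines. Steps with a counterpart in \cite{CKLY} are pointed out where they occur.

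The paper has three further sections. In Section \ref{sec centroids} we study centroids of positive cliques. In Section \ref{sec proofs} we prove Theorem \ref{thm structure} and then, by a separate argument, Theorem \ref{thm forbidden}. In Section \ref{sec sqrt2} we prove Theorem \ref{thm sqrt2}.

\section{Positive cliques and their centroids}\label{sec centroids}

\subsection{Positive cliques}

A \emph{positive $n$-clique} is a set of $n$ vertices, any two of which are joined by a positive edge. We write $(\cdot,\cdot)$ for the standard inner product, $e_x\in\mathbb R^V$ for the unit vector at $x$, and $\bJ$ for the all-ones matrix. The $x$-entry of $z\in\mathbb R^V$ is $z(x)$.

\begin{theorem}[{\cite{Ramsey}}]\label{thm Ramsey}
For all positive integers $a,b,c$ there is a positive integer $R(a,b,c)$ such that every signed graph on at least $R(a,b,c)$ vertices contains $(K_a,+)$, $(K_b,-)$, or $c$ pairwise non-adjacent vertices.
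\end{theorem}

\begin{lemma}\label{lem Ramsey}
If $(G,\sigma)$ is $\{(K_{t+1},-),(K_{1,t},+)\}$-switching-free, then any $R(n,t+1,t)$ neighbors of a vertex include a positive $n$-clique. The hypothesis holds if $\lmin(G,\sigma)>-\sqrt t$.
\end{lemma}

\begin{proof}
All signings of a star are switching equivalent, so the first assertion follows from Theorem \ref{thm Ramsey}. The two excluded signed graphs have smallest eigenvalues $-t$ and $-\sqrt t$, and passing to an induced subgraph cannot decrease the smallest eigenvalue. This gives the second assertion.
\end{proof}

\subsection{Centroids}\label{subsec centroids}

Let $\mu\ge1$ and $\lmin(G,\sigma)\ge-\mu$. Then $A+\mu\bI$ is positive semidefinite, so there are vectors $\bv_x$, $x\in V$, with
\begin{equation}\label{eq Gram}
\|\bv_x\|^2=\mu\qquad\text{and}\qquad(\bv_x,\bv_y)=A_{xy}\quad\text{for }x\ne y.
\end{equation}
Fix a real number $\varepsilon$ with $0<\varepsilon\le\frac1{10\mu}$, and let $n=\lceil\mu^2/\varepsilon^2\rceil+1$. The \emph{centroid} of a positive $n$-clique $C$ is $\bu_C=\frac1n\sum_{y\in C}\bv_y$. For $y\in C$ we have
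\begin{equation}\label{eq norm}
1\le(\bv_y,\bu_C)=\|\bu_C\|^2=1+\frac{\mu-1}{n}\le\min\{1+\varepsilon,\mu\}.
\end{equation}

\begin{lemma}\label{lem centroid}
Let $C$ and $D$ be positive $n$-cliques.
\begin{enumerate}[label=\rm{(\roman*)}]
\item There is a unique $f_C\in\{0,\pm1\}^V$ such that $|(\bv_x,\bu_C)-f_C(x)|\le\varepsilon$ for all $x\in V$.
\item Either $f_C=\pm f_D$ or $|(\bu_C,\bu_D)|\le2\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the matrix with columns $\bv_y-\bu_C$, $y\in C$. By \eqref{eq Gram} and \eqref{eq norm}, $P^TP=(\mu-1)(\bI-\frac1n\bJ)$, so the largest eigenvalue of $PP^T$ is $\mu-1$. Thus every vector $\bw$ with $\|\bw\|^2\le\mu$ satisfies
\[
\sum_{y\in C}(\bw,\bv_y-\bu_C)^2=\bw^TPP^T\bw\le(\mu-1)\mu<(n-1)\varepsilon^2 .
\]
It follows that
\begin{equation}\label{eq close}
|(\bw,\bv_y)-(\bw,\bu_C)|\le\varepsilon\quad\text{for at least two vertices }y\in C.
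\end{equation}

(i) Apply \eqref{eq close} to $\bw=\bv_x$ and choose $y\ne x$. Then $(\bv_x,\bu_C)$ is within $\varepsilon$ of $A_{xy}\in\{0,\pm1\}$. Uniqueness holds as $\varepsilon<\frac12$.

(ii) Apply \eqref{eq close} to $\bw=\bu_D$. By (i) for $D$, the number $(\bu_C,\bu_D)$ is within $2\varepsilon$ of $s=f_D(y)$. If $s=0$, we are done. If $s=\pm1$, then $\|\bu_C-s\bu_D\|^2\le2(1+\varepsilon)-2(1-2\varepsilon)=6\varepsilon$. Hence, for every $x\in V$,
\[
|f_C(x)-sf_D(x)|\le2\varepsilon+|(\bv_x,\bu_C-s\bu_D)|\le2\varepsilon+\sqrt{6\mu\varepsilon}\le0.2+\sqrt{0.6}<1 .
\]
The left-hand side is an integer, so $f_C=sf_D$.
\end{proof}

The next proposition is all that we need from this construction.

\begin{proposition}\label{prop Bessel}
Let $\nu>\mu\ge1$ be real numbers and let $k$ be a positive integer. There is a positive integer $d=d(\mu,\nu,k)$ such that for every signed graph with $\lmin(G,\sigma)\ge-\mu$ there are vectors $f_1,\ldots,f_r\in\{0,\pm1\}^V$, $r\ge0$, with supports $V_1,\ldots,V_r$, for which the following hold.
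\begin{enumerate}[label=\rm{(\roman*)}]
\item Every vertex is incident with fewer than $d$ edges that are contained in no $V_i$. In particular, every vertex of valency at least $d$ lies in some $V_i$.
\item If $z\in\mathbb R^V$ has at most $k$ non-zero entries and $L\subseteq\{1,\ldots,r\}$ has at most $k$ elements, then
\begin{equation}\label{eq Bessel}
\sum_{i\in L}(f_i,z)^2\le z^T(A+\nu\bI)z .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varepsilon=\min\{\frac1{10\mu},\frac{\nu-\mu}{4k^3}\}$, let $n$ be as above, and put $t=\lfloor\mu^2\rfloor+1$ and $d=2R(n,t+1,t)$. Let $f_1,\ldots,f_r$ list the vectors $f_C$ of all positive $n$-cliques $C$, each exactly once up to sign. For each $i$, let $\bu_i$ be the centroid of a positive $n$-clique $C$ with $f_C=f_i$.

(i) Suppose that $x$ is incident with $d$ such edges. At least half of them have the same sign, and by Lemma \ref{lem Ramsey} the other ends of these include a positive $n$-clique $C$. Then $(\bv_x,\bu_C)=\pm1$, so $f_C(x)\ne0$. Also $f_C=1$ on $C$, by \eqref{eq norm}. Hence $C\cup\{x\}$ lies in some $V_i$, a contradiction.

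(ii) We may assume $\|z\|=1$, so that $\sum_x|z(x)|\le\sqrt k$. Put $\bw=\sum_xz(x)\bv_x$ and $a_i=(f_i,z)$. By \eqref{eq norm} and Lemma \ref{lem centroid},
\[
|a_i|\le\sqrt k,\qquad|(\bw,\bu_i)-a_i|\le\varepsilon\sqrt k,\qquad|(\bu_i,\bu_j)-\delta_{ij}|\le2\varepsilon .
\]
Expanding as in the usual proof of Bessel's inequality, we obtain
\[
0\le\Big\|\bw-\sum_{i\in L}a_i\bu_i\Big\|^2\le\|\bw\|^2-\sum_{i\in L}a_i^2+2k^2\varepsilon+2k^3\varepsilon .
\]
Since $\|\bw\|^2=z^T(A+\mu\bI)z$ and $4k^3\varepsilon\le\nu-\mu$, this gives \eqref{eq Bessel}.
\end{proof}

\section{\texorpdfstring{Proofs of Theorem \ref{thm structure} and Theorem \ref{thm forbidden}}{Proofs of Theorem 1.2 and Theorem 1.1}}\label{sec proofs}

\subsection{The structure theorem}

We substitute three vectors into \eqref{eq Bessel}. They correspond to the three families of Hoffman signed graphs excluded in the proof of \cite[Theorem 5.2]{CKLY}.

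\begin{proof}[\textbf{Proof of Theorem \ref{thm structure}}]
Put $\mu=-\lambda$, $q=\lfloor\mu\rfloor$ and $p=\lfloor(\mu-1)^2\rfloor+1=\lfloor\lambda^2+2\lambda+2\rfloor$. We can choose $\nu$ with
\[
\mu<\nu<\min\{q+1,\ \sqrt p+1\}.
\]
Apply Proposition \ref{prop Bessel} with $k=p+q$. Let $d_\lambda=d(\mu,\nu,k)$, and let $N_i$ be the subgraph induced on $V_i$. Proposition \ref{prop Bessel} (i) gives (iv), and shows that every vertex lies in some $N_i$. In particular, $r\ge1$.

(i) If $x$ lies in $q+1$ of the sets $V_i$, then \eqref{eq Bessel} with $z=e_x$ gives $q+1\le\nu$, a contradiction.

For (ii) and (iii), fix $i$. Replacing $A$ by $\Delta A\Delta$ and every $f_j$ by $\Delta f_j$ preserves the supports and \eqref{eq Bessel}. So, after switching, we may assume that $f_i=1$ on $V_i$.

(ii) Suppose that $x\in V_i$ and that $A_{xy}\le0$ for all $y$ in a $p$-subset $Y$ of $V_i\setminus\{x\}$. Take $z=\sqrt p\,e_x+\sum_{y\in Y}e_y$, so that $\|z\|^2=2p$ and $(f_i,z)^2=z^T\bJ z$. The off-diagonal entries of $A-\bJ$ are at most $0$, and those between $x$ and $Y$ are at most $-1$. Hence \eqref{eq Bessel} with $L=\{i\}$ gives
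\[
0\le z^T(A+\nu\bI-\bJ)z\le2p(\nu-1)-2p\sqrt p<0 .
\]
This contradiction shows that the positive graph of $N_i$ is now a $p$-plex.

(iii) Suppose that $|V_i\cap V_j|\ge2q-1$ for some $j\ne i$. Then $f_j$ is constant on a $q$-subset $Y$ of $V_i\cap V_j$. For $z=\sum_{y\in Y}e_y$ and $L=\{i,j\}$, inequality \eqref{eq Bessel} gives $2q^2\le q(q-1)+\nu q$. Thus $q+1\le\nu$, again a contradiction.
\end{proof}

\subsection{Forbidden subgraphs}

\begin{proof}[\textbf{Proof of Theorem \ref{thm forbidden} (i)}]
Put $\mu=-\lambda$ and take $t>2\mu^2$. Lemma \ref{lem Ramsey} excludes $(K_{t+1},-)$ and $(K_{1,t},+)$. Suppose that, after switching, $\{x\}\cup Y\cup Z$ induces $\widetilde K_{2t}^{(0)}$ or $\widetilde K_{2t}^{(-)}$, labeled as in Section \ref{sec intro}. Take vectors as in \eqref{eq Gram} and put $\bw=\sum_{y\in Y}\bv_y-\sum_{y\in Z}\bv_y$. Then $\|\bw\|^2=2t(\mu-1)$ and $(\bv_x,\bw)\ge t$. The Cauchy--Schwarz inequality gives $t^2\le2t\mu(\mu-1)$, a contradiction.
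\end{proof}

In part (ii) no eigenvalue bound is given, so we replace the rounding in Lemma \ref{lem centroid} by a majority vote. For the rest of this subsection, let $(G,\sigma)$ be $\mathcal H_t$-switching-free and let $n=8t^2$. The following holds in $(G,\sigma)$ and in every switching of it.
\begin{itemize}
\item[$(*)$] If $K$ is a positive clique and $x\notin K$, then at most one value occurs $t$ or more times among the entries $A_{xy}$, $y\in K$.
\end{itemize}
Indeed, two such values would give $\widetilde K_{2t}^{(0)}$ or $\widetilde K_{2t}^{(-)}$, possibly after switching with respect to $\{x\}$.

For a positive $n$-clique $C$ and a vertex $x$, let $g_C(x)$ be the most frequent value of $A_{xy}$, $y\in C\setminus\{x\}$, and put $C(x)=\{y\in C\setminus\{x\}\mid A_{xy}=g_C(x)\}$. Then $g_C=1$ on $C$, and $(*)$ gives
\begin{equation}\label{eq typical}
|C\setminus C(x)|<2t .
\end{equation}
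The next lemma is a condensed form of \cite[Lemmas 2.3 and 2.4]{CKLY}.

\begin{lemma}\label{lem majority}
Let $C$ and $D$ be positive $n$-cliques. Either $g_C=\pm g_D$, or $g_C$ is non-zero on fewer than $6t$ vertices of $D$.
\end{lemma}

\begin{proof}
If the second alternative fails, then $g_C$ takes a value $s=\pm1$ on $3t$ vertices of $D$. Let $x\in V$. By \eqref{eq typical}, there is a $t$-subset $Y$ of $D(x)$ on which $g_C=s$. Since $n-2t(t+1)\ge t$, there is also a $t$-subset $Z$ of $C(x)\cap\bigcap_{y\in Y}C(y)$. The sets $\{x\}$, $Y$, $Z$ are disjoint, and all entries of $A$ between $Y$ and $Z$ equal $s$. Switch with respect to $Y$ if $s=-1$. Now $Y\cup Z$ is a positive clique, and row $x$ equals $sg_D(x)$ on $Y$ and $g_C(x)$ on $Z$. By $(*)$, $g_C(x)=sg_D(x)$.
\end{proof}

Like \cite{CKLY}, we finish by bounding the row sums of a remainder matrix. A single application of Lemma \ref{lem Ramsey} takes the place of the separate estimates made there for plexes, intersections and uncovered edges.

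\begin{proof}[\textbf{Proof of Theorem \ref{thm forbidden} (ii)}]
Let $g_i=g_{C_i}$, $1\le i\le r$, list the vectors $g_C$, each exactly once up to sign. Put $S=A-\sum_ig_ig_i^T$ and $R=R(n,t+1,t)$. Fix a vertex $x$ and let $L=\{i\mid g_i(x)\ne0\}$.

First we show that $|L|<t$. Suppose that $1,\ldots,t\in L$. For $i=1,\ldots,t$ in turn, choose $y_i\in C_i(x)\cap\bigcap_{j<i}C_i(y_j)$ such that $g_j(y_i)=0$ for all $j\le t$ with $j\ne i$. By \eqref{eq typical} and Lemma \ref{lem majority}, these conditions exclude fewer than $2t^2+6t^2=n$ vertices of $C_i$, so the choice is possible. The $y_i$ are distinct, $A_{xy_i}=g_i(x)\ne0$, and $A_{y_jy_i}=g_i(y_j)=0$ for $j<i$. We have found an induced star with $t$ leaves, a contradiction. Consequently $|S_{xy}|\le t$ for all $y$.

Next we show that $U=\{y\mid S_{xy}\ne0\}$ has fewer than $2t^2R$ elements. Let $W$ consist of $x$ and $2t$ vertices from each $C_i$, $i\in L$, so that $|W|\le2t^2$. If $y\in U$, then $A_{xy}\ne0$ or $g_i(y)\ne0$ for some $i\in L$. In either case $y$ has a neighbor in $W$, in the second case by \eqref{eq typical}. So if $|U|\ge2t^2R$, then $R$ vertices of $U$ have a common neighbor, and $U$ contains a positive $n$-clique $D$ by Lemma \ref{lem Ramsey}. Let $g_D=\pm g_j$. By \eqref{eq typical} and Lemma \ref{lem majority} again, some $y\in D(x)$ has $g_i(y)=0$ for all $i\in L\setminus\{j\}$. Then
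\[
S_{xy}=A_{xy}-g_j(x)g_j(y)=g_D(x)-g_D(x)g_D(y)=0,
\]
contrary to $y\in U$.

Thus the absolute values in each row of $S$ sum to at most $2t^3R$. As $A-S$ is positive semidefinite, we conclude that $\lmin(G,\sigma)\ge\lmin(S)\ge-2t^3R$.
\end{proof}

\section{\texorpdfstring{Signed graphs with smallest eigenvalue above $-1-\sqrt2$}{Signed graphs with smallest eigenvalue above -1-sqrt2}}\label{sec sqrt2}

Theorem \ref{thm sqrt2} follows from Proposition \ref{prop Bessel} and one lemma on matrices. The small configurations in the proof of the lemma also occur in \cite[Proposition 4.7]{GMST} and \cite[Theorem 6.2]{CKLY}.

\begin{lemma}\label{lem blocks}
Let $T$ be a symmetric integer matrix with diagonal entries in $\{0,1\}$. Suppose that $z^TTz>(1-\sqrt2)\|z\|^2$ for every $z\ne0$ with at most three non-zero entries. Then $T$ is a sum of matrices $hh^T$, where each $h$ is a $\{0,\pm1\}$-vector.
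\end{lemma}

\begin{proof}
Let $x\ne y$ and $T_{xy}\ne0$. The vector $z=e_x-\operatorname{sgn}(T_{xy})e_y$ gives $T_{xx}+T_{yy}-2|T_{xy}|>2-2\sqrt2>-1$. By integrality, $T_{xx}=T_{yy}=|T_{xy}|=1$.

Now let $x,y,y'$ be distinct, with $T_{xy}$ and $T_{xy'}$ non-zero. The vector $z=\sqrt2\,e_x-T_{xy}e_y-T_{xy'}e_{y'}$ gives
\[
4-4\sqrt2+2T_{xy}T_{xy'}T_{yy'}>4(1-\sqrt2),
\]
and so $T_{yy'}=T_{xy}T_{xy'}$. By the first paragraph, this identity remains true when some of $x,y,y'$ coincide.

Hence $T_{xy}\ne0$ defines an equivalence relation on $\{x\mid T_{xx}=1\}$, and all other rows of $T$ vanish. If $h$ is the column of $T$ indexed by an element of a class, then $hh^T$ agrees with $T$ on the block of that class and is zero elsewhere. Summing over the classes gives $T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm sqrt2}}]
Put $\mu=-\lambda$ and choose $\nu$ with $\mu<\nu<1+\sqrt2$. Apply Proposition \ref{prop Bessel} with $k=6$, and let $d'_\lambda=d(\mu,\nu,6)$. Every vertex $x$ lies in at least one $V_i$. It lies in at most two, by \eqref{eq Bessel} with $z=e_x$, since $\nu<3$. So the integer matrix
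\[
T=A+2\bI-\sum_{i=1}^rf_if_i^T
\]
has diagonal entries in $\{0,1\}$. If $z\ne0$ has at most three non-zero entries, then $(f_i,z)\ne0$ for at most six indices $i$, and \eqref{eq Bessel} gives
\[
z^TTz\ge(2-\nu)\|z\|^2>(1-\sqrt2)\|z\|^2 .
\]
By Lemma \ref{lem blocks}, $A+2\bI$ is a sum of matrices $hh^T$ with $h\in\{0,\pm1\}^V$. Taking these vectors as the rows of $N$, we obtain $A+2\bI=N^TN$. In particular, $\lmin(G,\sigma)\ge-2$.

Since $G$ has an edge, $\lmin(G,\sigma)\le-1$. If this inequality is strict, then $\lceil-\lmin(G,\sigma)\rceil=2$, and $N$ shows that $(G,\sigma)$ is $1$-integrable. Otherwise $A+\bI$ is positive semidefinite, and Lemma \ref{lem blocks} applied to $A+\bI$ gives the required factorization.
\end{proof}

\end{document}
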